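\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Swan}{\mathsf{Swan}}
\newcommand{\geo}{\mathrm{geom}}
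\newcommand{\ari}{\mathrm{arith}}
\newcommand{\Ree}{{}^2\!F_4}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\title{Local systems and large Ree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $q=2^{2n+1}\ge 8$ we write down a one-parameter family of exponential sums in three variables, built from a polynomial Witt vector of length two. We prove that it is, up to sign, the trace function of a local system on $\A^1/\F_2$ whose geometric monodromy group is the large Ree group $\Ree(q)$, in an irreducible representation of the smallest nontrivial degree $\sqrt{q/2}\,(q^2-1)(q^3+1)$. After a constant field twist, the arithmetic monodromy group over $\F_2$ is $\Aut(\Ree(q))$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Raynaud's theorem \cite{Ray}, every finite simple group of order divisible by $p$ is the geometric monodromy group of a local system on the affine line in characteristic $p$. The theorem gives no formula for the trace function, and one would like that function to be an explicit exponential sum. Katz and Tiep found such sums for linear, symplectic and unitary groups in their Weil representations, see \cite{KT1,KT2}. Starting from the Deligne--Lusztig curves studied by Gross \cite{Gr}, Katz \cite{Ka} proposed candidates for the Suzuki groups ${}^2\!B_2(q)$ and the small Ree groups ${}^2G_2(q)$. Alp\"oge, Katz, Navarro, O'Brien and Tiep \cite{AKNOT} confirmed the Suzuki candidate for $q=8$, and showed that for larger $q$ its monodromy group is either ${}^2\!B_2(q)$ or a special linear group.

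The third family of Suzuki--Ree groups consists of the large Ree groups $\Ree(q)$. They have rank two, so they have no Deligne--Lusztig curve, and as far as we know no candidate has been proposed for them. We give one for every $q\ge 8$, and prove that it has the desired monodromy.

For a finite extension $k/\F_2$ and $a,b\in k$, put
$$\psi(b):=(-1)^{\Tr(b)},\qquad \psi_2([a,b]):=\zeta_4^{\Tr([a,b])}.$$
Here $\zeta_4=\sqrt{-1}$, and $\Tr$ is the trace to $\F_2$, respectively to $W_2(\F_2)=\Z/4\Z$. Witt vectors add by the rule $[a,b]+[a',b']=[a+a',b+b'+aa']$, and $\psi_2([0,b])=\psi(b)$. Throughout the paper,
$$n\ge1,\quad q_0:=2^n,\quad q:=2q_0^2,\quad d:=q^2-2qq_0+q-2q_0+1,\quad D:=q_0(q^2-1)(q^3+1).$$
Thus $d$ is the order of a Coxeter torus of $\Ree(q)$, and $D$ is the smallest degree of a nontrivial complex representation of that group. Define polynomials in $x$ by
$$X:=x^d,\qquad g:=X^{q_0}+X^{2q_0+1}+X^{q+2q_0},\qquad h:=X^{q+2q_0+1},$$
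and set
$$f(x,y,z):=Xy^{q+1}+(z+h)(y^q+g)+h(g^q+1),\qquad
W(x,y,z):=\Bigl[z,\ \sum_{j=1}^n z^{1+2^j}+f(x,y,z)\Bigr].$$
Let $\sL:=\sL_{\psi_2(W)}$ be the corresponding Artin--Schreier--Witt sheaf on $\A^3/\F_2$. Our sums are
$$S(k,t):=\sum_{x,y,z\in k}\psi_2\bigl(W(x,y,z)\bigr)\,\psi(tx),\qquad t\in k.$$

The main result, Theorem \ref{main1}, is that $-S(k,t)$ is the trace function of a lisse sheaf $\sR_q$ on $\A^1/\F_2$, of rank $D$ and pure of weight $3$, with
$$G_{\geo,\sR_q}=\Ree(q)\qquad\text{and}\qquad \Swan_\infty(\sR_q)=D+1.$$
In Theorem \ref{main2} we show that, for exactly one of the four numbers $\theta=2(\pm1\pm\zeta_4)$, the twist $\sR_q\otimes\theta^{-\deg}$ has arithmetic monodromy group $\Aut(\Ree(q))$ over $\F_2$. We do not determine which of the four it is. As a consequence, $|S(k,t)|\le 2^{13}(\#k)^{3/2}$ whenever $[k:\F_2]$ is prime to $2n+1$, however large the rank $D$ may be (Corollary \ref{bound}).

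In \cite{AKNOT} one starts from the sum and narrows down the possible groups, and the difficulty is to prove finiteness. We go in the opposite direction. For a large field $k$ we take a smallest representation of the untwisted group $F_4(k)$, together with the operator by which the Ree automorphism acts on it. The resulting twisted character depends only on Frobenius classes in a Lang covering with group $\Ree(q)$; this is the elementary part of Shintani descent \cite{Sh}. In \S\S\ref{s:N}--\ref{s:char} we compute the Fourier coefficients of this character along a three-dimensional vector group, and find $\psi_2(W)+\overline{\psi_2(W)}$. The Witt vector $[z,\sum_j z^{1+2^j}]$ of Katz's Suzuki sums comes out of a subsystem of type $B_2$. Finiteness of the monodromy follows in \S\ref{s:lang}. In \S\ref{s:geom} we identify the group and the representation, using the primitive prime divisor of $d$ found in \cite{AKNOT}.

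Monomial models of minimal representations go back to Kazhdan and Savin \cite{KS}, who treated simply laced groups. The idea of reading an exponential sum off such a model is familiar from the Weil representation \cite{GH}. The count in Lemma \ref{small} is of the kind used by Landazuri and Seitz \cite{LS}.

Sheaves have coefficients in $\overline{\Q}_\ell\cong\C$, with $\ell$ odd. We use the standard properties of perverse sheaves \cite{BBD}, of weights \cite{De}, and of the Fourier transform $\FT$ \cite{La}.

\section{An abelian subgroup of $F_4$ in characteristic two}\label{s:N}

Let $G$ be the split group of type $F_4$ over $\F_2$. Its roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$. We take as simple roots
$$e_1-e_2,\quad e_2-e_3,\quad e_3,\quad \tfrac12(e_0-e_1-e_2-e_3),$$
with Borel subgroup $B=TU$ and minimal parabolic subgroups $P_1,\dots,P_4$ in this order. The root subgroups are $U_\alpha=\{x_\alpha(\nu)\}$. There are no signs in characteristic $2$, and the Weyl group lifts to $G(\F_2)$ with $wx_\alpha(\nu)w^{-1}=x_{w\alpha}(\nu)$. The groups $U_\alpha$ and $U_\beta$ commute if $(\alpha,\beta)\ge0$. If $(\alpha,\beta)<0$ and $\alpha\ne-\beta$, then
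\begin{equation}\label{comm}
[x_\alpha(\mu),x_\beta(\nu)]=\begin{cases}x_{\alpha+\beta}(\mu\nu)&\text{if $\alpha,\beta$ have the same length},\\
x_{\alpha+\beta}(\mu\nu)\,x_{2\alpha+\beta}(\mu^2\nu)&\text{if $\alpha$ is short and $\beta$ is long}.\end{cases}
\end{equation}

From now on $\{i,j,l\}=\{1,2,3\}$. The eight positive roots with half-integral coordinates are
$$s:=\tfrac12(e_0+e_1+e_2+e_3),\qquad s_i:=s-e_i,\qquad \bar s:=e_0-s,\qquad \bar s_i:=e_0-s_i.$$
The linear map $(e_0,e_1,e_2,e_3)\mapsto(e_0+e_1,\,e_0-e_1,\,e_2+e_3,\,e_2-e_3)$ takes each root $\alpha$ to a positive multiple of a root $\alpha'$. The involution $\alpha\mapsto\alpha'$ reverses the Dynkin diagram. We shall need the following values, each written with the short root first:
\begin{equation}\label{swap}
\begin{array}{lllll}
e_0\lra e_0+e_1,& s\lra e_0+e_2,& s_3\lra e_0+e_3,& s_2\lra e_0-e_3,& e_1\lra e_0-e_1,\\[2pt]
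\bar s_1\lra e_0-e_2,& s_1\lra e_1+e_2,& \bar s_2\lra e_1+e_3,& \bar s\lra e_1-e_2,& \bar s_3\lra e_1-e_3.
\end{array}
\end{equation}
Let $\sigma$ be the special isogeny of $G$, whose square is the Frobenius map $\Fr_2$ \cite[\S12.3]{Ca1}, and put $F:=\sigma^{2n+1}$. Then $G^F=\Ree(q)$, and
$$F(x_\alpha(\nu))=x_{\alpha'}(\nu^{q_0})\ \text{ for $\alpha$ long},\qquad F(x_\alpha(\nu))=x_{\alpha'}(\nu^{2q_0})\ \text{ for $\alpha$ short}.$$

Let $N$ be the product of the root subgroups for the eleven roots $e_0$, $e_0\pm e_i$, $s$, $s_i$. Their inner products are nonnegative, so $N$ is abelian. Fix a finite field $k$ of characteristic $2$, with $Q:=\#k\ge4$. The characters of $N(k)$ are $b:\prod x_\alpha(\nu_\alpha)\mapsto\psi(\sum b_\alpha\nu_\alpha)$, with $b_\alpha\in k$. We name the coordinates of $b$ as follows:
$$c:=b_{e_0},\qquad p_i:=b_{e_0+e_i},\qquad m_i:=b_{e_0-e_i},\qquad r:=b_s,\qquad r_i:=b_{s_i}.$$
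By \eqref{comm}, $P_1$ and $P_2$ normalize $N$. An element $\tau\in T(k)$ multiplies $b_\alpha$ by $\alpha(\tau)^{-1}$. Using $\psi(\nu^2)=\psi(\nu)$, we find that root elements act on characters as follows, all other coordinates being unchanged:
\begin{equation}\label{act}
\begin{array}{ll}
x_{e_i}(\nu):& m_i\mapsto m_i+c\nu+p_i\nu^2,\quad r_i\mapsto r_i+\nu r;\\[2pt]
x_{e_i+e_j}(\nu):& m_i\mapsto m_i+\nu p_j,\quad m_j\mapsto m_j+\nu p_i;\\[2pt]
x_{e_i-e_j}(\nu):& p_j\mapsto p_j+\nu p_i,\quad m_i\mapsto m_i+\nu m_j,\quad r_i\mapsto r_i+\nu r_j+\sqrt{\nu p_l};\\[2pt]
x_{\bar s}(\nu):& r\mapsto r+c\nu;\\[2pt]
x_{\bar s_i}(\nu):& r_i\mapsto r_i+c\nu.
\end{array}
\end{equation}
When $c\ne0$, put
$$a_i(b):=p_im_i/c^2,\qquad a(b):=a_1(b)+a_2(b)+a_3(b).$$
By \eqref{act}, $\Tr(a(b))$ is invariant under $P_1(k)$ and $P_2(k)$. Let $\Omega$ be the set of $b$ with $cp_1\ne0$. For $\epsilon\in\F_2$, let $\Omega_\epsilon\subset\Omega$ be defined by $\Tr(a(b))=\epsilon$. For $a\in k$, let $b[a]$ be the character with $c=p_1=1$, $m_1=a$, and all other coordinates zero.

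Suppose that $b$ has $c=p_1=1$, and that $a(b)=a+\lambda^2+\lambda$ with $\lambda\in k$. Put $\xi:=r_1+\sqrt{p_2p_3}$ and
\begin{equation}\label{YE}
\begin{aligned}
Y&=Y(r,\xi,r_2,r_3):=x_{\bar s}(r)\,x_{\bar s_1}(\xi)\,x_{\bar s_2}(r_2)\,x_{\bar s_3}(r_3),\\
E&:=x_{e_1}(\lambda)\,x_{e_1+e_2}(m_2)\,x_{e_1+e_3}(m_3)\,x_{e_1-e_2}(p_2)\,x_{e_1-e_3}(p_3).
\end{aligned}
\end{equation}
Within each product the factors commute, and \eqref{act} gives $YE\cdot b[a]=b$. Since $T(k)$ is transitive on the pairs $(c,p_1)\in(k^\times)^2$, the sets $\Omega_0$ and $\Omega_1$ are $B(k)$-orbits. Each has $\frac12Q^9(Q-1)^2$ elements.

Let $T_0:=\{\tau\in T(k)\mid e_0(\tau)=e_1(\tau)=1\}$, a group of order $(Q-1)^2$. By \eqref{act}, the character $b[a]$ is fixed by $T_0$, by $x_{e_1}(1)$, and by the images of the six homomorphisms
$$\begin{array}{lll}
\kappa_1(\nu)=x_{e_1+e_2}(a\nu)\,x_{e_2-e_1}(\nu),&\kappa_2(\nu)=x_{\bar s_3}(\nu)\,x_{e_3-e_2}(\nu^2),&\kappa_3(\nu)=x_{\bar s_2}(\nu)\,x_{e_2-e_3}(\nu^2),\\[2pt]
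\kappa_4(\nu)=x_{e_1+e_2}(\nu)\,x_{e_2}(\nu),&\kappa_5(\nu)=x_{e_1+e_3}(\nu)\,x_{e_3}(\nu),&\kappa_6(\nu)=x_{e_2+e_3}(\nu)
\end{array}$$
from $k$ to $G(k)$.

\begin{lem}\label{stab}
Let $J$ be the stabilizer of $b[a]$ in $B(k)$, $P_1(k)$ or $P_2(k)$. A linear character of $J$ is trivial on each of the groups $\kappa_1(k),\dots,\kappa_6(k)$ that lies in $J$, and it is determined by its values on $N(k)$, $T_0$ and $x_{e_1}(1)$.
\end{lem}

\begin{proof}
In each of the six groups, $T_0$ permutes the nonidentity elements transitively. As $Q\ge4$, this gives the first assertion. It remains to show that the listed elements generate $J$.

The group $U(k)$ fixes $c$ and $p_1$, so the stabilizer in $B(k)$ lies in $T_0U(k)$. Let $R\lhd U$ be the product of the root subgroups for the twenty positive roots outside the span of $e_2,e_3$. The groups $\kappa_3(k),\dots,\kappa_6(k)$ generate $U(k)$ modulo $R(k)$. By \eqref{YE}, the $R(k)$-orbit of $b[a]$ has $Q^9/2$ elements. So the stabilizer in $R(k)$ has order $2Q^{11}$, and it equals $\langle N(k),x_{e_1}(1)\rangle$. This settles the case of $B(k)$.

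Let $w_1,w_2$ be the first two simple reflections. For $i=1,2$, the cosets in $B(k)\backslash P_i(k)$ are represented by $w_i$ and the elements of $\kappa_i(k)$. The coset $B(k)w_1$ does not meet the stabilizer, because $w_1b[a]$ has $p_1=0$. The coset $B(k)w_2$ contains $\kappa_2(1)\kappa_3(1)$.
\end{proof}

\section{The smallest representations of $F_4(k)$}\label{s:small}

In this section and the next, $Q$ is larger than a suitable absolute constant. Call an irreducible complex representation $V$ of $G(k)$ \emph{small} if $1<\dim V\le\frac12Q^{11}+Q^{10}$. There are at least four small representations, namely the unipotent ones of degrees
$$\tfrac12Q(Q^3+1)^2(Q^4+1),\qquad \tfrac12Q(Q^3-1)^2(Q^4+1),\qquad \tfrac12Q(Q^4+1)(Q^6+1)\ \text{(twice)},$$
see \cite[\S13.9]{Ca2}. Write $V_b$ for the $b$-eigenspace of $N(k)$, and $V_\Omega:=\bigoplus_{b\in\Omega}V_b$. Write $V^F$ for the representation in which $\gamma$ acts as $F(\gamma)$ does on $V$.

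\begin{lem}\label{small}
Let $V$ be small. There is an $\epsilon\in\F_2$ such that $\dim V_b=1$ for $b\in\Omega_\epsilon$ and $V_b=0$ for $b\in\Omega\smallsetminus\Omega_\epsilon$. The group $T_0$ acts trivially on each $V_{b[a]}$.
\end{lem}

\begin{proof}
(i) Let $\chi$ be the character of $V$, and put $z_1:=x_{e_0}(1)$, $z_2:=x_{e_0+e_1}(1)$. If $V_\Omega=0$, then $(1-z_1)(1-z_2)$ kills $V$, so $\chi(1)=\chi(z_1)+\chi(z_2)-\chi(z_1z_2)$. For large $Q$ this contradicts Gluck's bound \cite{Gl}, which says that $|\chi(\gamma)|/\chi(1)=O(Q^{-1/2})$ for noncentral $\gamma$, with an absolute constant. So $V_\Omega\ne0$. Since $\dim V<2\cdot\#\Omega_0$, only one orbit occurs, and it occurs with multiplicity one.

(ii) The group $U_{e_1}(k)$ centralizes $T_0$ and permutes transitively the $b[a]$ with $\Tr(a)=\epsilon$. So $T_0$ acts on all these lines $V_{b[a]}$ by the same character $\eta$. Let $V_1$ be the sum of the $V_b$ with $c=p_1=1$. For all but at most $8(Q-1)$ elements $\tau\in T_0$, none of the roots $e_0\pm e_2$, $e_0\pm e_3$, $s$, $s_i$ takes the value $1$ at $\tau$. Among the characters with $c=p_1=1$, such a $\tau$ fixes only the $b[a]$, and so $\Trace(\tau|V_1)=\frac12Q\,\eta(\tau)$.

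The Weyl group element that fixes $e_0,e_1$ and negates $e_2,e_3$ preserves $V_1$ and inverts $T_0$. Hence $\eta^2$ is trivial on more than half of $T_0$, and therefore on all of it. As $T_0$ has odd order, $\eta=1$.
\end{proof}

The element $x_{e_1}(1)$ acts on all the lines $V_{b[a]}$, $\Tr(a)=\epsilon$, by the same sign. We call $(\epsilon,\pm)$ the \emph{type} of $V$. The $B(k)$-module $V_\Omega$ is irreducible, and it is induced from the line $V_{b[a]}$. By Lemmas \ref{stab} and \ref{small}, knowing it up to isomorphism is the same as knowing the type.

\begin{lem}\label{unique}
Two small representations $V,V'$ of the same type are isomorphic.
\end{lem}

\begin{proof}
Make $V$ and $V'$ unitary, and choose an isometric $B(k)$-isomorphism $A:V_\Omega\to V'_\Omega$. For $i=1,2$, the $P_i(k)$-submodules generated by $V_\Omega$ and $V'_\Omega$ are irreducible, and by Lemma \ref{stab} they are induced from the same character. So $A$ extends to an isometric $P_i(k)$-isomorphism $A_i$ between them.

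The same is true for $i=3,4$. Indeed, $F$ preserves $B(k)$ and interchanges $U_{e_0}(k)$ with $U_{e_0+e_1}(k)$, so $(V^F)_\Omega=V_\Omega$ as subspaces. Thus $A$ shows that $V^F$ and $V'^F$ have the same type. We apply the previous paragraph to them, noting that $F(P_i)=P_{5-i}$.

Extend $A$ and the $A_i$ by zero on orthogonal complements. In the Hilbert--Schmidt norm,
$$\|A\|^2\ge\tfrac12Q^{11}-Q^{10},\qquad \|A-A_i\|^2\le\dim V-\dim V_\Omega\le2Q^{10}.$$
Hence $\|\gamma A\gamma^{-1}-A\|\le3Q^5$ for $\gamma\in P_i(k)$. By the Bruhat decomposition, each $\gamma\in G(k)$ is a product of at most $24$ elements of the $P_i(k)$. So $\|\gamma A\gamma^{-1}-A\|\le72Q^5<\|A\|$. The average of $\gamma A\gamma^{-1}$ over $G(k)$ is therefore a nonzero intertwining operator.
\end{proof}

There are four types and at least four small representations, so every type occurs. \emph{From now on $V$ is the small representation of type $(0,+)$.} Fix $0\ne v\in V_{b[0]}$. For $b\in\Omega_0$ with $c=p_1=1$, put
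$$v_b:=YE\,v\in V_b,$$
with $Y,E$ as in \eqref{YE} and $\lambda^2+\lambda=a(b)$. This does not depend on the choice of $\lambda$, since $x_{e_1}(1)v=v$. Since $T_0$ fixes $v$, we have $\tau v_b=v_{\tau b}$ for $\tau\in T_0$. We may therefore define $v_b$ for all $b\in\Omega_0$ by requiring this for all $\tau\in T(k)$.

\begin{prop}\label{Phi}
There is an invertible operator $\Phi$ on $V$ such that $\Phi\gamma=F(\gamma)\Phi$ for all $\gamma\in G(k)$, and
$$\Phi v=v':=\frac12\sum_{\lambda,\mu,\nu\in k}x_{\bar s_1}(\nu)\,x_{e_1}(\lambda)\,x_{e_1+e_2}(\mu)\,v.$$
\end{prop}

\begin{proof}
The vector $v'$ is the sum of the $v_b$ over those $b\in\Omega_0$ with $c=p_1=1$ whose other coordinates vanish, except possibly $m_1,m_2,r_1$. In particular $v'\ne0$. By \eqref{swap}, $F(N)$ is the product of $N\cap F(N)$ and $U_{\bar s_1}U_{e_1}U_{e_1+e_2}$. So $v'$ is an eigenvector for $F(N)(k)$: the groups $U_{e_0}(k)$ and $U_{e_0+e_1}(k)$ act on it by $\psi$, and the other nine root subgroups act trivially. This says that $v'\in(V^F)_{b[0]}$.

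The element $F(x_{e_1}(1))=x_{e_0-e_1}(1)$ acts on each summand by $\psi(\lambda^2+\lambda)=1$. Thus $V^F$ has type $(0,+)$. By Lemma \ref{unique} there is an isomorphism $\Phi:V\to V^F$, and we scale it so that $\Phi v=v'$.
\end{proof}

\section{A twisted character as an exponential sum}\label{s:char}

Say that a character $b'$ of $N(k)$ \emph{matches} $b$ if
\begin{equation}\label{match}
\begin{array}{llll}
c'=p_1^{q_0},& r'=p_2^{q_0},& r_3'=p_3^{q_0},& r_2'=m_3^{q_0},\\[2pt]
p_1'=c^{2q_0},& p_2'=r^{2q_0},& p_3'=r_3^{2q_0},& m_3'=r_2^{2q_0}.
\end{array}
\end{equation}
The action of $N\cap F(N)$ shows that, for every $b$, the space $\Phi V_b$ lies in the sum of the $V_{b'}$ with $b'$ matching $b$. For $b\in\Omega$, put
$$H(b):=\frac{m_2\,(c\,r\,r_3+m_3r^2+p_3r_3^2)+m_3p_2r_2^2}{c^2p_1}.$$

\begin{lem}\label{matrixPhi}
Let $b,b'\in\Omega_0$, with $b'$ matching $b$, and write $a(b)=\lambda^2+\lambda$. The coefficient of $v_{b'}$ in $\Phi v_b$ is
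$$\psi\Bigl(\lambda^{2q_0}a(b')+\frac{m_2^{q_0}r_1'}{c'}+\frac{r_1^{2q_0}m_2'}{p_1'}+H(b)+H(b')\Bigr).$$
\end{lem}

\begin{proof}
(i) Both sides are unchanged when $(b,b')$ is replaced by $(\tau b,F(\tau)b')$, $\tau\in T(k)$. So we may assume $c=p_1=c'=p_1'=1$. Label the vectors $YEv$ by the parameters $\lambda,m_2,m_3,p_2,p_3,r,\xi,r_2,r_3$ of \eqref{YE}. By \eqref{comm}, conjugation by $x_{e_1-e_3}(\nu)$, $x_{e_1-e_2}(\nu)$, $x_{e_1+e_3}(\nu)$ takes $Y$ respectively to
$$Y\,x_{\bar s_1}(\nu r_3)\,x_{e_0-e_2}(\nu r_3^2),\qquad Y\,x_{\bar s_1}(\nu r_2)\,x_{e_0-e_3}(\nu r_2^2),$$
$$Y\,x_{s_2}(\nu r)\,x_s(\nu r_2)\,x_{e_0}(\nu rr_2)\,x_{e_0-e_2}(\nu r^2)\,x_{e_0+e_2}(\nu r_2^2).$$
The groups $U_s(k)$ and $U_{s_2}(k)$ fix $Ev$. So these three elements act on our vectors as follows.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\text{element}&\text{change of parameters}&\text{scalar factor}\\ \hline
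x_{e_1-e_3}(\nu)& p_3\mapsto p_3+\nu,\ \ \xi\mapsto\xi+\nu r_3&\psi(\nu r_3^2m_2)\\
x_{e_1-e_2}(\nu)& p_2\mapsto p_2+\nu,\ \ \xi\mapsto\xi+\nu r_2&\psi(\nu r_2^2m_3)\\
x_{e_1+e_3}(\nu)& m_3\mapsto m_3+\nu&\psi(\nu(rr_2+m_2r^2+p_2r_2^2))
\end{array}
\end{equation}

(ii) We have $\Phi v_b=F(Y)F(E)v'$. By \eqref{swap} and \eqref{match},
$$\begin{aligned}
F(Y)&=x_{e_0-e_2}(\xi^{2q_0})\,x_{e_1+e_3}(m_3')\,x_{e_1-e_2}(p_2')\,x_{e_1-e_3}(p_3'),\\
F(E)&=x_{\bar s}(r')\,x_{\bar s_2}(r_2')\,x_{\bar s_3}(r_3')\,x_{s_1}(m_2^{q_0})\,x_{e_0-e_1}(\lambda^{2q_0}).
\end{aligned}$$
Exactly one summand $v_{b''}$ of $v'$ is carried into $V_{b'}$, namely the one with
$$m_1''=a(b'),\qquad m_2''=m_2',\qquad r_1''=r_1'+\sqrt{p_2'p_3'}+p_2'r_2'+p_3'r_3'.$$
Apply the factors from right to left and use \eqref{table}. The coefficient of $v_{b'}$ is $\psi$ of
$$\lambda^{2q_0}a(b')+m_2^{q_0}r_1''+p_3'r_3'^2m_2'+m_3'(r'r_2'+m_2'r'^2+p_2'r_2'^2)+\xi^{2q_0}m_2'.$$
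By \eqref{match} we have $\xi^{2q_0}=r_1^{2q_0}+r'r_3'$ and
$$m_2^{q_0}\bigl(\sqrt{p_2'p_3'}+p_2'r_2'+p_3'r_3'\bigr)+m_3'r'r_2'=H(b)^{q_0}.$$
So the sum is $\lambda^{2q_0}a(b')+m_2^{q_0}r_1'+r_1^{2q_0}m_2'+H(b)^{q_0}+H(b')$. Finally, $\psi(H(b)^{q_0})=\psi(H(b))$.
\end{proof}

Let $w\in G(\F_2)$ be the Weyl group element that fixes $e_0$ and sends $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. It normalizes $N$.

\begin{lem}\label{matrixw}
There is a constant $\zeta\ne0$ such that $wv_b=\zeta\,\psi(a_2(b))\,v_{wb}$ for all $b\in\Omega_0$ with $p_2p_3\ne0$.
\end{lem}

\begin{proof}
Using $T(k)$, we may assume $c=p_1=p_2=p_3=1$. Put $\delta:=x_{e_1-e_2}(1)\,x_{e_1-e_3}(1)$ and $v^1:=x_{\bar s_1}(1)\,\delta v$. The character of $v^1$ has $c=p_1=p_2=p_3=1$ and all other coordinates zero. It is fixed by $w$, so $wv^1=\zeta v^1$ for some $\zeta$. Write $m_1+m_2+m_3=\lambda^2+\lambda$. Then
$$v_b=Y(r,r_1,r_2,r_3)\,x_{e_1}(\lambda)\,x_{e_1+e_2}(m_2)\,x_{e_1+e_3}(m_3)\,v^1.$$
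With $Y':=Y(r,r_3,r_1,r_2)$, this gives
$$\begin{aligned}
wv_b&=\zeta\,Y'\,x_{e_2}(\lambda)\,x_{e_2+e_3}(m_2)\,x_{e_1+e_2}(m_3)\,v^1,\\
v_{wb}&=Y'\,x_{e_1}(\lambda)\,x_{e_1+e_2}(m_1)\,x_{e_1+e_3}(m_2)\,v^1.
\end{aligned}$$
The groups $U_{e_i}$ and $U_{e_i+e_j}$ all commute. So it suffices to prove $uv^1=\psi(m_2)v^1$, where
$$u:=x_{e_1}(\lambda)\,x_{e_2}(\lambda)\,x_{e_1+e_2}(\lambda^2+\lambda+m_2)\,x_{e_1+e_3}(m_2)\,x_{e_2+e_3}(m_2).$$
By \eqref{comm}, $u=\delta\,\kappa_4(\lambda)\,\kappa_6(m_2)\,\delta^{-1}$, so $u$ fixes $\delta v$ by Lemma \ref{stab}. Also
$$u\,x_{\bar s_1}(1)\,u^{-1}=x_{\bar s_1}(1)\,x_{s_3}(\lambda)\,x_s(m_2)\,x_{e_0+e_1}(m_2).$$
The character of $\delta v$ has $r_3=r=0$ and $p_1=1$, so the last three factors act on $\delta v$ by $\psi(m_2)$.
\end{proof}

The Witt vectors enter through the following identity. If $z=\lambda^2+\lambda$, then $\sum_{j=1}^nz^{2^j}=\lambda^2+\lambda^{2q_0}$ and $[\lambda^2,\lambda^4]-[\lambda,\lambda^2]=[z,\lambda^2z]$. Hence
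\begin{equation}\label{witt}
W(x,y,z)=[0,\ \lambda^{2q_0}z+f(x,y,z)]+[\lambda^2,\lambda^4]-[\lambda,\lambda^2].
\end{equation}
The last two terms have the form $\Fr_2(\omega)-\omega$. They contribute neither to $\psi_2$ nor to the associated sheaf.

Let $M\cong\A^3$ be the subgroup of $N$ consisting of the elements
$$u(\mathbf t):=x_{e_0-e_1}(t_1)\,x_{e_0-e_2}(t_2)\,x_{e_0-e_3}(t_3).$$
The dual affine space has coordinates $\mathbf m=(m_1,m_2,m_3)$. We identify its open set $O:=\{m_3\ne0\}$ with the open set $x\ne0$ of $(x,y,z)$-space by
\begin{equation}\label{coords}
m_1=x^{2qq_0-q}(z+h+Xy),\qquad m_2=x^{2qq_0-q^2}Xy,\qquad m_3=x.
\end{equation}

\begin{prop}\label{trace}
Write $\Trace(u(\mathbf t)\,w\,\Phi\,|\,V)=\sum_{\mathbf m\in k^3}K(\mathbf m)\,\psi(t_1m_1+t_2m_2+t_3m_3)$. Then for $\mathbf m\in O(k)$,
$$K(\mathbf m)=\zeta\cdot\Bigl(\psi_2(W(x,y,z))+\overline{\psi_2(W(x,y,z))}\Bigr).$$
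\end{prop}

\begin{proof}
(i) We compute the trace in the decomposition $V=\bigoplus_bV_b$, over all characters $b$ of $N(k)$. The block $V_b\to V_b$ of $w\Phi$ vanishes unless $b':=w^{-1}b$ matches $b$. Here $c'=c$, $r'=r$, and $(p_i',m_i',r_i')=(p_{i+1},m_{i+1},r_{i+1})$, with indices modulo $3$. Writing $x=m_3$, the conditions \eqref{match} become
\begin{equation}\label{graph}
\begin{gathered}
r_3=x^{q_0},\quad p_1=x^{q},\quad c=x^{qq_0},\quad p_2=x^{q^2},\\
r=x^{q^2q_0},\quad p_3=x^{q^3},\quad r_1=x^{q^3q_0},\quad r_2^{2q_0}=m_1.
\end{gathered}
\end{equation}
So there is exactly one such $b$ for each $\mathbf m$, and $K(\mathbf m)$ is the trace of its block.

Assume $x\ne0$, so that $b,b'\in\Omega$. From $q=2q_0^2$ we get
$$\begin{gathered}
q_0d=q^2q_0+qq_0+q_0-q^2-q,\qquad (2q_0+1)d=2q^2q_0+1-q^2-q,\\
(q+2q_0)d=q^3+2q_0-q^2-q,\qquad (q+2q_0+1)d=q^3+1-2qq_0.
\end{gathered}$$
By \eqref{coords} and \eqref{graph}, the numbers $a_i=a_i(b)$ are therefore
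$$a_1=z+h+Xy,\qquad a_2=Xy,\qquad a_3=h,$$
so that $a(b)=a(b')=z$. The three monomials of $g$ are
$$g_1:=\frac{c\,r\,r_3}{p_1p_2}=X^{q_0},\qquad g_2:=\frac{m_3r^2}{p_1p_2}=X^{2q_0+1},\qquad g_3:=\frac{p_3r_3^2}{p_1p_2}=X^{q+2q_0}.$$

(ii) If $\Tr(z)=1$, then $V_b=0$ and $\psi_2(W)=\pm\zeta_4$, so both sides vanish. Suppose that $z=\lambda^2+\lambda$ with $\lambda\in k$. Since $a_2(b')=a_3$, Lemmas \ref{matrixPhi} and \ref{matrixw} give
$$K(\mathbf m)=\zeta\,\psi\Bigl(a_3+\lambda^{2q_0}z+\frac{m_2^{q_0}r_2}{c}+\frac{r_1^{2q_0}m_3}{p_2}+H(b)+H(b')\Bigr).$$
Substituting \eqref{graph}, we find
$$\Bigl(\frac{m_2^{q_0}r_2}{c}\Bigr)^{2q_0}=\frac{m_2^qm_1}{p_2}=a_1y^q,\qquad
\frac{r_1^{2q_0}m_3}{p_2}=a_3g_3^q,\qquad H(b)=a_2g+(a_1g_1)^{1/q_0},$$
$$H(b')=\frac{m_3(c\,r\,r_1+m_1r^2+p_1r_1^2)+m_1p_3r_3^2}{c^2p_2}=a_3g_1^q+a_1g_2+a_3g_2^q+a_1g_3.$$
Since $\psi$ is invariant under squaring, it follows that
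$$K(\mathbf m)=\zeta\,\psi\bigl(\lambda^{2q_0}z+a_1y^q+(a_1+a_2)g+a_3(g^q+1)\bigr)=\zeta\,\psi\bigl(\lambda^{2q_0}z+f(x,y,z)\bigr).$$
By \eqref{witt} this is $\zeta\,\psi_2(W)$, and $\psi_2(W)$ is real. So the formula holds with $\zeta/2$ in place of $\zeta$. Only the nonvanishing of the constant will matter, and in the statement $\zeta$ denotes this rescaled constant.
\end{proof}

\section{Lang coverings and finite monodromy}\label{s:lang}

Put $F'(\gamma):=wF(\gamma)w^{-1}$ and $\Gamma:=G^{F'}$. By the Lang--Steinberg theorem, $\Gamma\cong\Ree(q)$, and
$$\Lambda:G\to G,\qquad \gamma\mapsto\gamma^{-1}F'(\gamma),$$
is a finite \'etale covering, defined over $\F_2$. Geometrically it is a torsor under $\Gamma$, acting by left multiplication. Fix a finite field $k_0$ with $\Gamma\subset G(k_0)$. Let $\Gamma_M\le\Gamma$ be the stabilizer of the geometric component of $\Lambda^{-1}(M)$ through the rational point $1$. That component is a geometrically connected $\Gamma_M$-torsor over $M/k_0$. So each irreducible representation $\rho$ of $\Gamma_M$ gives a geometrically irreducible lisse sheaf $\sE_\rho$ of weight zero on $M/k_0$, and no two of these are geometrically isomorphic.

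View $\sL$ as a sheaf on $O$ by \eqref{coords}. Let $\sP$ be the middle extension of $\sL[3]$ from $O$ to the whole $\mathbf m$-space. It is a geometrically irreducible perverse sheaf over $\F_2$, pure of weight $3$.

\begin{thm}\label{finite}
We have $\FT(\sP)=\sE[3]$, where $\sE$ is lisse on $M/\F_2$, pure of weight $3$, and geometrically isomorphic to $\sE_\rho$ for some irreducible representation $\rho$ of $\Gamma_M$.
\end{thm}

\begin{proof}
(i) Let $k$ be a large finite extension of $k_0$. Suppose that $u,u'\in M(k)$ have conjugate Frobenius elements in $\Gamma$. Then we can choose $\gamma\in\Lambda^{-1}(u)$ and $\gamma'\in\Lambda^{-1}(u')$ with $\Fr_k(\gamma)\gamma^{-1}=\Fr_k(\gamma')\gamma'^{-1}$. The element $\delta:=\gamma^{-1}\gamma'$ lies in $G(k)$, and $u'=\delta^{-1}uF'(\delta)$. Hence $u'w\Phi=\delta^{-1}(uw\Phi)\delta$ on $V$.

Thus $u\mapsto\Trace(uw\Phi|V)$ is a class function of the Frobenius element, that is, a linear combination of the trace functions of the $\sE_\rho$. Now apply Fourier inversion and Proposition \ref{trace}. On $O(k)$, the trace function of $\sL\oplus\sL^\vee$ is a linear combination of the trace functions of the $\FT(\sE_\rho[3])$.

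(ii) The perverse sheaves $\FT(\sE_\rho[3])$ are pure and geometrically irreducible, and no two are geometrically isomorphic. Choose a dense open $O'\subset O$ on which each of them is either zero or of the form $\sH_\rho[3]$ with $\sH_\rho$ lisse. The nonzero $\sH_\rho$ are again pure, geometrically irreducible and geometrically distinct. So are $\sL$ and $\sL^\vee$, because $\sL^{\otimes2}\cong\sL_{\psi(z)}$.

By Deligne's theorem \cite[3.3.1]{De}, the normalized trace functions of finitely many such sheaves on $O'$ become orthonormal as $\#k\to\infty$. In particular, they are linearly independent for large $k$. By (i), $\sL|O'$ must be geometrically isomorphic to some $\sH_\rho$. Then $\sP$ is geometrically isomorphic to $\FT(\sE_\rho[3])$, and the theorem follows on applying $\FT$.
\end{proof}

\section{Local systems for the large Ree groups}\label{s:geom}

Let $\sR_q$ be the restriction of $\sE$ to the line $t_1=t_2=0$, which is $U_{e_0-e_3}$ with coordinate $t=t_3$. It is lisse on $\A^1/\F_2$ and pure of weight $3$. We must determine its monodromy group, its rank and its trace function.

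Let $\pi$ denote the projection to the coordinate $x=m_3$, both from $\mathbf m$-space and from $(x,y,z)$-space. By base change,
\begin{equation}\label{FTline}
\sR_q[1]=\FT(R\pi_!\sP).
\end{equation}
Hence $R\pi_!\sP$ is perverse and pure of weight $3$. Put $\sK:=R\pi_!\sL$, with $\sL$ taken on the whole $(x,y,z)$-space. Over $\G_m$ we have $R\pi_!\sP=\sK[3]$.

\begin{lem}\label{rank}
The generic rank of $R\pi_!\sP$ is $qq_0$. Equivalently, $\sum\max(\mathfrak s-1,0)=qq_0$, where $\mathfrak s$ runs over the $\infty$-slopes of $\sR_q$, counted with multiplicity.
\end{lem}

\begin{proof}
The equivalence is the Euler--Poincar\'e formula for $\sR_q\otimes\sL_{\psi(xt)}$, with $x$ general. Fix $x\ne0$ in the dense open set where $\sK[2]$ is a lisse sheaf, pure of weight $2$. Its rank is the upper limit of $|\Sigma_k|/\#k$ over the finite fields $k\ni x$, where $\Sigma_k:=\sum_{y,z\in k}\psi_2(W(x,y,z))$.

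We square this sum as in van der Geer--van der Vlugt \cite{GV}. The function $(y,z)\mapsto W(x,y,z)-W(x,0,0)$ is quadratic, with polarization
$$\Bigl[0,\ zz'+\sum_{j=1}^n(zz'^{2^j}+z^{2^j}z')+X(yy'^q+y^qy')+zy'^q+y^qz'\Bigr].$$
The radical of the trace of this form consists of the solutions in $k^2$ of
$$z=Xy+X^qy^{q^2},\qquad \sum_{j=0}^{2n}z^{2^j}=y^{qq_0},$$
and $|\Sigma_k|^2$ is $(\#k)^2$ times the sum of $\psi_2(W(x,y,z)-W(x,0,0))$ over the radical. Eliminating $z$ leaves a separable polynomial in $y$ of degree $(qq_0)^2$. Hence $|\Sigma_k|\le qq_0\,\#k$. Equality holds when $k$ has degree divisible by $4$ over a field containing $x$ and all the solutions.
\end{proof}

We note for later use that
\begin{equation}\label{ineq}
d-1=2qq_0(q_0-1)+(q-2q_0)>qq_0.
\end{equation}

\begin{prop}\label{full}
The curve $Z:=\Lambda^{-1}(U_{e_0-e_3})$ is geometrically connected. Consequently $\Gamma_M=\Gamma$, and $\sR_q$ has geometric monodromy group $\Gamma$, in the nontrivial irreducible representation $\rho$. Moreover, $d$ divides $\Swan_\infty(\sR_q)$.
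\end{prop}

\begin{proof}
(i) Let $C:=T^{F'}\le\Gamma$. By \eqref{swap}, the map $\alpha\mapsto w\alpha'$ sends each of the roots
$$e_0-e_3,\quad s_3,\quad e_0+e_1,\quad e_0,\quad e_0+e_2$$
to the next one. The first four form a basis of the character group of $T$, and so do the last four. Thus $\tau\in T$ lies in $C$ exactly when the five roots take values of the form $\nu,\nu^{q_0},\nu^q,\nu^{qq_0},\nu^{q^2}$ at $\tau$. The relation $2s_3+2e_0=(e_0-e_3)+(e_0+e_1)+(e_0+e_2)$ becomes $\nu^d=1$. So $e_0-e_3$ is an isomorphism from $C$ to $\mu_d$.

The group $C$ acts on $Z$ by right multiplication. This action commutes with $\Gamma$ and covers the action of $\mu_d$ on the $t$-line. Hence $\sR_q|\G_m$ is geometrically a pullback by $t\mapsto t^d$, and $d$ divides $\Swan_\infty(\sR_q)$.

(ii) Let $Z^\circ$ be the geometric component of $Z$ through $1$, and let $\Gamma_1\le\Gamma_M$ be its stabilizer. Then $G_{\geo,\sR_q}=\rho(\Gamma_1)$, which is nontrivial by Lemma \ref{rank}. Conjugation by $C$ preserves $Z^\circ$, so $C$ normalizes $\Gamma_1$. Suppose that $\Gamma_1\ne\Gamma$. Since $\Gamma$ is simple, $\Gamma_1C$ is then a proper subgroup.

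By \cite[Corollary 3.5]{AKNOT}, $d$ has a prime divisor $\varpi$ modulo which $2$ has order $12(2n+1)$. The maximal subgroups of $\Ree(q)$ were determined by Malle \cite{Ma}, with the subgroups $\mathrm{PGL}_2(13)$ of $\Ree(8)$ added by Craven \cite{Cr}. The only ones of order divisible by $\varpi$ are the torus normalizers $C_d\rtimes C_{12}$. So $\Gamma_1$ is solvable, with cyclic Sylow $2$-subgroups.

The group $\rho(\Gamma_1)$ is a nontrivial solvable quotient of $\pi_1(\A^1/\overline{\F}_2)$, so it has a character of order $2$. This is the only character of $\Gamma_1$ of order $2$, and hence it is invariant under $C$. It corresponds to a sheaf $\sL_{\psi(P(t))}$, for a unique nonzero polynomial $P$ involving only odd powers of $t$. Invariance under $\mu_d$ forces $P$ to be a polynomial in $t^d$. Therefore $\sR_q$ has a slope $\ge d$, contradicting Lemma \ref{rank} and \eqref{ineq}. Thus $\Gamma_1=\Gamma$.
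\end{proof}

To identify $\rho$, a rough bound on Betti numbers is enough.

\begin{lem}\label{betti}
$\dim H^3_c(\A^3/\overline{\F}_2,\sL)\le4q(q_0+1)(q^4-q^2+2)$.
\end{lem}

\begin{proof}
By \eqref{witt}, the pullback of $\sL$ by the double covering $z=\lambda^2+\lambda$ is $\sL_{\psi(f_1)}$, where
$$f_1(x,y,\lambda):=\lambda^{2q_0}(\lambda^2+\lambda)+f(x,y,\lambda^2+\lambda).$$
So it suffices to bound $\dim H^3_c(\A^3,\sL_{\psi(f_1)})$. Give $x,y,\lambda$ the weights $1/d_1,1/d_2,1/d_3$, where
$$d_1:=q^4-q^2+3,\qquad d_2:=2q+1,\qquad d_3:=2q_0+3.$$
Then $X,g,h$ have weight $<1/7$, $\lambda^2$ has weight $\le2/7$, and $y^{q+1}$ has weight $\le9/17$. Also $\deg(hg^q)=q^4-q^2+1<d_1$. So every monomial of $f_1$ has weight $<1$.

The $d_i$ are odd. Hence for $\nu\ne0$, the polynomial $f_1+\nu(x^{d_1}+y^{d_2}+\lambda^{d_3})$ is convenient and nondegenerate with respect to its Newton polyhedron at infinity, which is a simplex. By \cite[Theorem 9.2]{DL}, its $H^3_c$ has dimension $\prod(d_i-1)$, which is the stated bound.

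These groups are the stalks of a sheaf $R^3\mathrm{pr}_!$ on the $\nu$-line. Since $\mathrm{pr}$ is affine, $R\mathrm{pr}_!$ is left exact for the perverse $t$-structure \cite[4.1.2]{BBD}, and so this sheaf has no nonzero punctual sections. Its stalk at $\nu=0$ therefore has dimension at most the generic rank.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main1}
Let $q=2^{2n+1}\ge8$. The sheaf $\sR_q$ is lisse on $\A^1/\F_2$, pure of weight $3$, and of rank $D=q_0(q^2-1)(q^3+1)$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] Its geometric monodromy group is $\Ree(q)$, in an irreducible representation of the smallest nontrivial degree.
\item[\rm(ii)] $\Swan_\infty(\sR_q)=D+1$.
\item[\rm(iii)] For every $t\in\overline{\F}_2$, the group $H^j_c(\A^3/\overline{\F}_2,\sL\otimes\sL_{\psi(tx)})$ vanishes for $j\ne3$, and for $j=3$ it is the stalk of $\sR_q$ at $t$. For every finite extension $k/\F_2$ and every $t\in k$,
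$$\Trace(\Frob_{t,k}|\sR_q)=-S(k,t).$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{full} and \eqref{FTline}, the perverse sheaf $R\pi_!\sP$ is geometrically irreducible. By Lemma \ref{rank} it has the form $\sG[1]$, with $\sG$ a middle extension sheaf of generic rank $qq_0$. Over $\G_m$ we have $\sK[2]=\sG$.

At $x=0$ we have $f=zy^q$. Integrating first over $y$ forces $z=0$, so the stalk of $\sK[2]$ at $0$ is $\overline{\Q}_\ell(-1)$, placed in degree zero. Thus $\sG':=\sK[2]$ is a sheaf. Since $\pi$ is affine, $\sG'$ has no nonzero punctual sections, as in the proof of Lemma \ref{betti}. So $\sG'\subseteq\sG$, and the quotient is supported at $0$.

(b) It follows that $H^3_c(\A^3,\sL)=H^1_c(\A^1,\sG')$ maps onto $H^1_c(\A^1,\sG)$, which is the stalk of $\sR_q$ at $0$. By Lemma \ref{betti} and the inequality $8(q_0+1)<q^2-q+1$,
$$1<\dim\rho\le4q(q_0+1)(q^4-q^2+2)<q(q^2-q+1)(q^4-q^2+1).$$
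The right side is the second smallest nontrivial character degree of $\Ree(q)$, the smallest being $D$; see \cite{Lu} or \cite[Table 1]{TV}. So $\dim\rho=D$. With Proposition \ref{full}, this proves (i).

(c) By Fourier inversion and the Euler--Poincar\'e formula,
$$\dim\sG_0=\dim H^1_c(\A^1,\sR_q)=\Swan_\infty(\sR_q)-D.$$
The integer $d$ divides $\Swan_\infty(\sR_q)$ by Proposition \ref{full}. It also divides $q^4-q^2+1$, and hence it divides
$$D+1=qq_0(q^4-q^2+1)+(q_0+1)d.$$
So $\dim\sG_0\equiv1\pmod d$. But $\dim\sG_0\le qq_0<d$ by \eqref{ineq}. Thus $\dim\sG_0=1$, which proves (ii).

Since $\dim\sG'_0=1$ as well, we get $\sG'=\sG$. Now \eqref{FTline} reads $\sR_q[1]=\FT(\sK[3])$. Statement (iii) follows by base change and the Lefschetz trace formula.
\end{proof}

\section{Arithmetic monodromy groups}

Recall that $\Aut(\Ree(q))=\Ree(q)\rtimes\langle\sigma\rangle$, where $\sigma$ has order $2n+1$ on $G^F$. As this order is odd, $\Fr_2=\sigma^2$ also generates the outer automorphism group. The same holds for the action of $\Fr_2$ on $\Gamma$. Indeed, if $\gamma^{-1}F(\gamma)=w$, then $\Gamma=\gamma^{-1}G^F\gamma$, and $\Fr_2(\gamma)\gamma^{-1}\in G^F$ because $w\in G(\F_2)$.

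\begin{thm}\label{main2}
For exactly one of the four numbers $\theta=2(\pm1\pm\zeta_4)$, the sheaf $\sR_q\otimes\theta^{-\deg}$ has arithmetic monodromy group $\Aut(\Ree(q))$ over $\F_2$. For this $\theta$, its arithmetic monodromy group over any finite extension of $\F_q$ is $\Ree(q)$.
\end{thm}

\begin{proof}
(i) Start with any of the four values. Let $\varphi$ be the action of $\Frob_{0,\F_2}$ on the twisted sheaf, which has weight zero. The group $G_\ari$ is the Zariski closure of $\langle\Gamma,\varphi\rangle$. The covering $Z\to\A^1$ and its point $1$ above $t=0$ are defined over $\F_2$. So conjugation by $\varphi$ acts on $\Gamma$ as $\Fr_2^{\pm1}$.

By Schur's lemma, some power $\varphi^m$ is a scalar $\mu$. For all $j\ge1$,
$$D\cdot(\mu\theta^m)^j=-S(\F_{2^{mj}},0)\in\Z[\zeta_4].$$
So $\mu\theta^m$ is a Gaussian integer, of the same norm $8^m$ as $\theta^m$. Hence $\mu^4=1$, and $G_\ari$ is finite.

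(ii) By Chebotarev's theorem, all elements of $G_\ari$ have traces in $\Q(\zeta_4)$. So its group of scalars $\mathbf Z$ has order dividing $4$. We have $G_\ari/\mathbf Z=\Aut(\Gamma)$, and $G_\ari/\Gamma$ is cyclic of order $(2n+1)\cdot\#\mathbf Z$. Therefore $G_\ari=\mathbf Z\times G_0$, where $G_0\cong\Aut(\Gamma)$ is the preimage of the odd part of $G_\ari/\Gamma$.

Write $\varphi=\varepsilon\varphi_0$, with $\varepsilon\in\mathbf Z$ and $\varphi_0\in G_0$. Replacing $\theta$ by $\varepsilon'\theta$, where $\varepsilon'^4=1$, replaces $G_\ari$ by $\langle\varepsilon/\varepsilon'\rangle\times G_0$. So $\varepsilon'=\varepsilon$ is the unique choice that gives $\Aut(\Gamma)$. For that choice $G_\ari/G_\geo$ has order $2n+1=[\F_q:\F_2]$, which gives the last assertion.
\end{proof}

Fix this $\theta$. For $k\supseteq\F_q$, the numbers $-\theta^{-[k:\F_2]}S(k,t)$ are values of the character of $\rho$. As $\#k\to\infty$, they are distributed like its values on $\Ree(q)$. Over other fields the sums are much smaller than the rank would suggest.

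\begin{cor}\label{bound}
Let $k/\F_2$ be a finite extension, and let $e:=\gcd([k:\F_2],2n+1)$. Then
$$|S(k,t)|\le2^{13e}\,(\#k)^{3/2}\qquad\text{for all }t\in k.$$
\end{cor}

\begin{proof}
Identify $\Gamma$ with $G^F$. Let $\varphi\in\Aut(\Gamma)$ be the image of $\Frob_{t,k}$, and let $\Gamma':=\langle\Gamma,\varphi\rangle=\Gamma\rtimes\langle\sigma^e\rangle$. The representation $\rho$ has $[\Gamma':\Gamma]$ extensions to $\Gamma'$. Their characters all have absolute value $|S(k,t)|(\#k)^{-3/2}$ at $\varphi$. By the second orthogonality relation, the square of this number is at most the order of the centralizer of $\varphi$ in $\Gamma$.

Some power of $\varphi$ lies in the coset $\Gamma\sigma^e$. By the Lang--Steinberg theorem, the centralizer in $\Gamma$ of an element of that coset embeds in $G^{\sigma^e}=\Ree(2^e)$, whose order is less than $2^{26e}$.
\end{proof}

\end{document}
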